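# BLOCK GRAPHON ESTIMATION UNDER APPROXIMATE NODE PRIVACY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a $k$-block graphon from one network with $n$ nodes and expected degrees at most $d$, under $(\varepsilon,\delta)$ node differential privacy. The best known risk bounds contain the privacy term $k^2\log n/(n\varepsilon)$, and for $\delta=0$ consistent estimation requires $k^2\lesssim n\varepsilon$. We show that a polynomially small $\delta$ changes the rate. For blocks of comparable sizes, the minimax price of privacy is $k^4/(n^2d\varepsilon^2)$ up to logarithmic factors. In a dense network with fixed $\varepsilon$, the number of blocks that can be learned is therefore about $n^{3/4}$ rather than $n^{1/2}$. The upper bound combines an oracle inequality for the vectorized model with a general reduction from node privacy to edge privacy, which divides the privacy budget by about $\sqrt d$ instead of $d$. The bounds are non-asymptotic and require no separation between the blocks.

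## 1. Introduction

Many networks describe people, and a published summary of such a network should not reveal the connections of any one of them. Node differential privacy formalizes this requirement. It is hard to meet because one node carries many edges.

We consider an undirected graph with adjacency matrix $A$. Given independent uniform variables $\xi_1,\dots,\xi_n$ on $[0,1]$, its entries are independent and
$$A_{ij}\sim \mathrm{Bernoulli}\big(\rho\, W(\xi_i,\xi_j)\big),\qquad i<j. \tag{1}$$
Here $W:[0,1]^2\to[0,1]$ is an unknown symmetric function, the graphon. The scale $\rho\le1$ is known, and $d=\rho n$.

Let $\mathcal W(k,\omega)$ be the class of graphons that are constant on the rectangles generated by a partition of $[0,1]$ into at most $k$ intervals, each of length at least $\omega/k$. The error is measured by $\delta_2(W,W')=\inf_\tau\|W-W'(\tau(\cdot),\tau(\cdot))\|_2$, where $\tau$ runs over measure-preserving bijections.

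Two graphs on the same nodes are *neighbors* if they differ only in edges incident to one node. A randomized estimator $\widehat W$ is *$(\varepsilon,\delta)$-node-private* if
$$\mathbb P(\widehat W(A)\in E)\le e^{\varepsilon}\,\mathbb P(\widehat W(A')\in E)+\delta$$
for all events $E$ and all neighbors $A,A'$, whether or not they resemble a draw from (1). We are interested in the minimax risk over such estimators,
$$R(k,\omega)=\inf_{\widehat W}\ \sup_{W\in\mathcal W(k,\omega)}\mathbb E\,\delta_2^2(\widehat W,W).$$

Without privacy, block models were studied by Gao et al. (2015), Klopp et al. (2017) and McMillan and Smith (2018). The rate is $\sqrt{k/n}+1/d+k^2/(nd)$ up to a factor $\log k$. Node-private graphon estimation was introduced by Borgs et al. (2015). Borgs et al. (2018) bounded its risk by the non-private terms plus
$$\frac{k^2\log n}{n\varepsilon} \tag{2}$$
and a term for estimating $\rho$, and asked whether (2) is necessary. Chen et al. (2024a) obtained the same privacy term in polynomial time for fixed $k$. They also proved that, for $\delta=0$, constant accuracy requires $n\gtrsim k^2/\varepsilon$. To our knowledge, (2) has remained the best available bound for $\delta>0$ as well, and the minimax rate in that case was unknown.

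Sharper results exist for a single block, where the squared relative error due to privacy is about $1/(n^2d\varepsilon^2)$ (Borgs et al. (2018), Sealfon and Ullman (2019), Chen et al. (2024b)). Klopp and Zadik (2026) and Marchis et al. (2026a, b) treat a different task, the private release of community labels. General conversions of edge-private procedures into node-private ones project the graph onto graphs of bounded degree and divide $\varepsilon$ by the degree bound. For such projections, see Blocki et al. (2013), Kasiviswanathan et al. (2013), Jain et al. (2024) and Aden-Ali et al. (2026).

Our objective is to find $R(k,\omega)$. For fixed $\omega\le 1/2$, polynomially small $\delta\le n^{-3/2}$, any $n^{-1/11}\le\varepsilon\le1$, and all $2\le k\le n$ and $1\le d\le n$, we show that it equals
$$\min\Big\{1,\ \sqrt{\frac kn}+\frac1d+\frac{k^4}{n^2d\,\varepsilon^2}\Big\}$$
up to a power of $\log n$.

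Our oracle inequality follows the form of one in Pensky (2019), developed for dynamic networks. After vectorization, a block model is a regression with independent Bernoulli errors. An oracle inequality then holds for any prescribed family of clusterings and sparse coefficient vectors, at a price given by the logarithm of the size of the family. We choose our families privately, one after another.

The paper makes three contributions. First, we prove that any edge-private procedure that ignores node names can be simulated on a random half of the nodes under node privacy, at a cost of about $\sqrt d$ in the budget. Second, we derive an oracle inequality for edge-private selection with a clipped least squares contrast. Applying it repeatedly to sparse corrections of the current estimate squares the privacy error. Third, we prove a matching lower bound.

The closest precursor of the first result is due to Ghazi et al. (2023). They obtain a square-root saving for users who hold independent records from one common distribution, by showing stability under deletion of users and then testing that stability. We follow this outline. Their theorem does not cover networks, where nodes share edges and nodes in different blocks have different distributions. Other borrowed tools are credited where they appear.

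Section 2 sets up the notation and the vectorized model. Section 3 constructs the estimators. Sections 4 and 5 contain the upper and lower bounds, and Section 6 discusses their limits. All proofs are in Section 7.

## 2. Notation, discussion of the model and data structures

### 2.1. Notation

Throughout, $2\le k\le n$, $1\le d\le n$, $0<\varepsilon\le1$, $0<\delta<1$ and $0<\omega\le1$. We write $[n]=\{1,\dots,n\}$ and
$$L=\log(n+1),\qquad \Gamma=\frac{k^2}{n\varepsilon\sqrt d}.$$
The letters $c,C$ denote positive absolute constants that may change from line to line.

The subgraph of $A$ induced by $T\subseteq[n]$ is $A[T]$. The *node distance* between two graphs on $[n]$ is the least number of nodes whose deletion makes them equal. Measures on a finite set are treated as vectors, with norm $\|\cdot\|_1$ and entrywise positive part $(\cdot)_+$. Total variation distance is denoted by TV.

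### 2.2. Discussion of the model

A *procedure* $\mathcal A$ assigns to each graph $G$ with at most $n$ nodes a distribution $\mathcal A_G$ on a fixed finite set. It is *invariant* if isomorphic graphs receive the same distribution. It is *$\eta$-edge-private* if $\mathcal A_G\le e^\eta\mathcal A_{G'}$ whenever $G$ and $G'$ have the same nodes and differ in one edge.

Changing the $d$ edges of a node can change $\log\mathcal A_G$ by $\eta d$. In a block model, however, a node contributes two things. It adds one to the size of its block, and it supplies random edges. Random subsampling of the nodes hides the first contribution. The second consists of independent variables, so its typical effect is only $\eta\sqrt d$. Neither observation requires the estimator to know the blocks.

### 2.3. Vectorization of the model

Condition on the $\xi_i$ and put $\Theta_{ij}=W(\xi_i,\xi_j)$. The entries of $A$ above the diagonal form a vector of independent Bernoulli variables with means $\rho\Theta_{ij}$. Accordingly, for symmetric $n\times n$ matrices we write $\langle U,V\rangle=\sum_{i<j}U_{ij}V_{ij}$ and $\|U\|^2=\langle U,U\rangle$.

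Let $\mathcal U$ be the set of matrices $B_z=(B_{z(i)z(j)})_{i,j\le n}$, where $z:[n]\to[k]$ and $B$ is a symmetric $k\times k$ matrix with entries in $\{0,1/n,\dots,1\}$. Permutations of the nodes split $\mathcal U$ into *orbits*. A *family* $\mathcal V\subseteq\mathcal U$ is a nonempty union of orbits, and $\mathrm{orb}(\mathcal V)$ is their number. An orbit is determined by $B$ and the class sizes, so
$$\log|\mathcal U|\le n\log k+k^2L,\qquad \log\mathrm{orb}(\mathcal U)\le 2k^2L. \tag{3}$$

For $0<h\le1$, let $\psi_h$ clip each entry of a matrix to $[-h,h]$, and put
$$H_h(U)=\langle U,\psi_h(U)\rangle=\sum_{i<j}\phi_h(U_{ij}),\qquad \phi_h(x)=\min(x^2,h|x|).$$
Then $\|\psi_h(U)\|^2\le H_h(U)\le\|U\|^2$. Since $\sqrt{\phi_h}$ is subadditive, $H_h(U+V)\le2H_h(U)+2H_h(V)$. For entries in $[-1,1]$ we have $H_1(U)=\|U\|^2$.

## 3. Assumptions and estimation

### 3.1. From edge privacy to node privacy

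Put
$$u=\varepsilon/32,\qquad \kappa=\lceil16\,\varepsilon^{-1}\log(6/\delta)\rceil,\qquad N_0=C_0\,\varepsilon^{-3}L\log(6/\delta),$$
where $C_0$ is a sufficiently large absolute constant. The next assumption is used for accuracy only.

**(A0).** The entries $A_{ij}$, $i<j$, are independent Bernoulli$(P_{ij})$ variables, where $P\in[0,1]^{n\times n}$ is symmetric with row sums at most $d$. The nodes can be partitioned into cells of size at least $N_0$ such that $\max_l|P_{il}-P_{jl}|\le D/n$ whenever $i$ and $j$ lie in the same cell.

In a block model the cells are the blocks and $D=0$.

Given a procedure $\mathcal A$ and a set $S\subseteq[n]$, define
$$M_{A,S}=2^{-n}\sum_{T\subseteq[n]}\mathcal A_{A[T\setminus S]}.$$
Thus $M_{A,\emptyset}$ is the law of $\mathcal A$ run on a random half of the nodes. With minima and maxima taken entrywise, set
$$g_{A,S}=\min_{S'\supseteq S,\ |S'|\le2\kappa}e^{u|S'|}M_{A,S'}\qquad(|S|\le2\kappa),$$
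$$\mu_A=\max_{|S|\le\kappa}e^{-8u|S|}g_{A,S},\qquad b_A=\max_{|S|=\kappa}e^{-8u\kappa}g_{A,S}, \tag{4}$$
where an empty maximum is zero. Call $A$ *safe* if $\|\mu_A\|_1>0$ and $\|b_A\|_1\le(\delta/2)\|\mu_A\|_1$. Let $t(A)$ be the smaller of $\kappa$ and the node distance from $A$ to the set of unsafe graphs.

The mechanism $\mathcal M$ draws a Laplace variable $Z$ with scale $2/\varepsilon$. If $A$ is safe and $t(A)+Z>\kappa/8$, it returns a sample from $\mu_A/\|\mu_A\|_1$. Otherwise it returns a failure symbol.

The last step is the propose-test-release method of Dwork and Lei (2009). Formula (4) is a bounded-depth relative of the deletion-based extensions of Chen and Zhou (2013) and Raskhodnikova and Smith (2016). As in Borgs et al. (2018), the extension is applied to output probabilities.

### 3.2. Edge-private selection

Given a family $\mathcal V$, a level $h$ and a budget $\eta$, define
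$$\Psi(U,V)=\Big\langle \frac A\rho-\frac{U+V}2,\ \psi_h(U-V)\Big\rangle,\qquad F(V)=\max_{U\in\mathcal V}\Psi(U,V).$$
The rule $\mathrm{Select}(\mathcal V,h,\eta)$ returns an orbit $o\subseteq\mathcal V$ with probability proportional to
$$\exp\Big(-\frac{\eta\rho}{2h}\min_{V\in o}F(V)\Big). \tag{5}$$
This is the exponential mechanism of McSherry and Talwar (2007), with a score built from pairwise tests in the manner of Birgé (2006). For $h=1$, the score $2F(V)$ is the excess least squares loss of $V$. A smaller $h$ reduces the influence of each edge.

### 3.3. Sparse corrections

For $V\in\mathcal U$ and an integer $\ell\ge0$, let $\mathcal V(V,\ell)$ consist of all $B_z\in\mathcal U$ with the following property: for some nodes $i_1,\dots,i_k$, the equality $B_{ab}=V_{i_ai_b}$ fails for at most $\ell$ pairs $a<b$. This family depends only on the orbit of $V$.

There are at most $k^k$ distinct matrices $(V_{i_ai_b})_{a,b}$. There are at most $(n+1)^{2k}$ choices of the diagonal and the class sizes, and at most $(k^2(n+1))^\ell$ choices of the corrections. Hence
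$$\log\mathrm{orb}(\mathcal V(V,\ell))\le3(k+\ell)L. \tag{6}$$

Let $m\le n/k$ be a lower bound for the sizes of the nonempty classes, and let $\eta\le1$. Put
$$J=\lceil\log_2\log_2n^2\rceil,\qquad \gamma=\frac{(J+1)L}{\rho\eta m^2},\qquad h_j=\min\{1,\ 2^{2^j}\gamma\},$$
$$e_0=34+\frac{256(\log|\mathcal U|+L)}\rho+128\gamma^2n^2+\frac{80\gamma n^2}k,\qquad e_j=83^je_0.$$
The *iterated procedure* has three steps.

1. Start with $\mathcal V_0=\mathcal U$.
2. For $j=0,\dots,J$, draw $o_j=\mathrm{Select}(\mathcal V_j,h_j,\eta/(J+1))$ and set $\mathcal V_{j+1}=\mathcal V(V,\ell_j)$, where $V\in o_j$ and $\ell_j=\lfloor e_j/(mh_j)^2\rfloor$.
3. Return $o_J$.

## 4. Oracle inequalities and upper bounds for the risk

**Theorem 1.** *For every procedure $\mathcal A$, the mechanism $\mathcal M$ is $(\varepsilon,\delta)$-node-private. Suppose in addition that (A0) holds and that $\mathcal A$ is invariant and $\eta$-edge-private with*
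$$\eta\le\frac{\varepsilon}{768\,(\sqrt{dL}+L+D)}. \tag{7}$$
*Then the law $\mathcal M_A$ of its output satisfies* $\mathbb E\,\mathrm{TV}(\mathcal M_A,M_{A,\emptyset})\le\delta+8n^{-2}$.

The theorem is not specific to graphon estimation, and $\mathcal M$ does not use the partition in (A0). It remains to find a good edge-private procedure.

**Theorem 2.** *For a fixed family $\mathcal V$, the rule $\mathrm{Select}(\mathcal V,h,\eta)$ is invariant and $\eta$-edge-private. For any symmetric $\Theta\in[0,1]^{n\times n}$ and $x>0$, with probability at least $1-2e^{-x}$ the selected orbit contains a matrix $\widehat V$ such that*
$$H_h(\widehat V-\Theta)\le34\min_{V\in\mathcal V}\|V-\Theta\|^2+\frac{128(2\log|\mathcal U|+x)}\rho+\frac{16h(\log\mathrm{orb}(\mathcal V)+x)}{\rho\eta}. \tag{8}$$
*This bound remains valid if $\mathcal V$ depends on $A$ and on earlier random choices.*

The three terms in (8) are the bias, the statistical error and the privacy error. The cost $n\log k$ of clustering appears only in the second, because node labels are never released. The third is small if either $h$ or the family is small. The iterated procedure starts with a small $h$ and a large family, and ends with $h=1$ and a small family.

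**Theorem 3.** *The iterated procedure is invariant and $\eta$-edge-private. Let $\Theta$ be a block matrix with at most $k$ nonempty classes, each of size at least $m$. Then, with probability at least $1-C/n$, the orbit $o_J$ contains a matrix $\widehat V$ such that*
$$\frac{\|\widehat V-\Theta\|^2}{n^2}\le CL^7\Big(\frac{\log k}d+\frac{k^2L}{nd}+\gamma^2+\frac\gamma k\Big).$$

Combining these results gives the node-private upper bounds.

**Theorem 4.** *Let $\delta\le1/n$ and $\omega n/k\ge2N_0$. Then*
$$R(k,\omega)\le C\Big(\sqrt{\frac kn}+\frac{\log k}d+\frac{k^2L}{n\varepsilon}\cdot\frac{\sqrt{dL}+L}{d}\Big) \tag{9}$$
*and*
$$R(k,\omega)\le C\omega^{-4}L^{12}\Big(\sqrt{\frac kn}+\frac1d+\Gamma^2\Big). \tag{10}$$

For $d\ge L$, bound (9) improves the term (2) by a factor of order $\sqrt{d/L}$ and loses nothing in the other terms. It allows very unequal blocks. Bound (10) squares the privacy term when the blocks are comparable.

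## 5. The lower bounds for the risk

**Theorem 5.** *Let $\omega\le1/2$, $\omega n/k\ge L$, $n\varepsilon^2\ge1$ and $\delta\le n^{-3/2}$. Then*
$$R(k,\omega)\ge c\min\Big\{1,\ \sqrt{\frac kn}+\frac1d+\min\Big(\Gamma,\frac{\Gamma^2}\omega\Big)\Big\}.$$

The terms $\sqrt{k/n}$ and $1/d$ are those of Klopp et al. (2017). We include short proofs because our class restricts the block sizes. The term involving $\Gamma$ is new.

**Corollary 1.** *Fix $\omega\le1/2$ and $b\ge3/2$. There are constants $c_1,C_1,n_1$, depending only on $\omega$ and $b$, such that for all $n\ge n_1$, $2\le k\le n$, $1\le d\le n$, $n^{-1/11}\le\varepsilon\le1$ and $n^{-b}\le\delta\le n^{-3/2}$,*
$$c_1\Phi\le R(k,\omega)\le C_1L^{12}\Phi,\qquad \Phi=\min\Big\{1,\ \sqrt{\frac kn}+\frac1d+\frac{k^4}{n^2d\,\varepsilon^2}\Big\}.$$

**Corollary 2.** *Let $\delta\le n^{-3/2}$, $\omega\le1/2$ and $2N_0k/n\le\omega\le\max(\Gamma,\sqrt{k/n})$. Then*
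$$c\,\Phi'\le R(k,\omega)\le CL^2\Phi',\qquad \Phi'=\min\Big\{1,\ \sqrt{\frac kn}+\frac1d+\frac{k^2}{n\varepsilon\sqrt d}\Big\}.$$

**Remark 1 (Dense networks).** Let $d=n$, let $\varepsilon$ and $\omega$ be fixed, and ignore logarithms. By Corollary 1, consistent estimation is possible exactly when $k\ll n^{3/4}$. Within that range, the non-private rate is attainable exactly when $k\lesssim n^{5/7}$. The term (2) gives these conclusions only for $k\ll n^{1/2}$ and $k\lesssim n^{1/3}$, respectively.

**Remark 2 (Optimality of the reduction).** The factor $\sqrt d$ in (7) cannot be replaced by a smaller power of $d$. Otherwise Theorem 3 would give a consistent estimator for $d=n$, $\varepsilon=1$ and $k=\lfloor n^{3/4}\rfloor$, contrary to Theorem 5.

## 6. Discussion

Up to logarithmic factors, approximate node privacy costs $\Gamma^2$ for comparable blocks and $\Gamma$ when small blocks are allowed. Both quantities decrease as the network becomes denser, unlike (2). Several questions are not settled here.

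1. **(Small blocks.)** Assumption (A0) requires every node to have about $N_0$ nearly identical companions. We give no upper bound for graphons with smaller blocks. Our bounds also need not match for polynomially small $\omega$ above the range of Corollary 2.

2. **(Logarithms and tuning.)** We have not optimized the power of $L$. The estimators use $\rho$ and $k$, and the iterated procedure also uses $\omega$.

3. **(Computation.)** Both (4) and (5) involve exhaustive search. We do not know which rates are attainable in polynomial time.

## 7. Supplemental Material: Proofs

Lemmas 1–3 are stated and proved in Section 7.5.

### 7.1. Proof of Theorem 1

We use two properties of $g_{A,S}$. It is nondecreasing in $S$, and it does not depend on the edges incident to $S$.

**Privacy.** Let $A,A'$ differ only at node $i$. If $|S|<\kappa$, then $g_{A,S}\le g_{A,S\cup\{i\}}=g_{A',S\cup\{i\}}$. Since $8u=\varepsilon/4$, it follows that
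$$\mu_A\le e^{\varepsilon/4}\mu_{A'}+b_A, \tag{11}$$
and the same holds with $A$ and $A'$ exchanged.

Suppose both graphs are safe, and put $p_A=\mu_A/\|\mu_A\|_1$. Summing the exchanged inequality gives $(1-\delta/2)\|\mu_{A'}\|_1\le e^{\varepsilon/4}\|\mu_A\|_1$. Together with (11), this gives, for every event $E$,
$$(1-\delta/2)\,p_A(E)\le e^{\varepsilon/2}p_{A'}(E)+\delta/2.$$
Hence $p_A(E)\le e^{\varepsilon/2}p_{A'}(E)+\delta$. Since $|t(A)-t(A')|\le1$, the Laplace test is $(\varepsilon/2,0)$-private, and the required inequality follows.

If one of the graphs is unsafe, then $t(A),t(A')\le1$. Each graph passes the test with probability at most $\frac12e^{-\varepsilon(\kappa/8-1)/2}\le\delta$. The two output laws are then within $\delta$ in total variation.

**Accuracy on stable graphs.** Fix $A$, abbreviate $M_S=M_{A,S}$, and define
$$\zeta=\sum_{1\le|S|\le2\kappa}\Big[(M_\emptyset-e^{u|S|}M_S)_++(M_S-e^{u|S|}M_\emptyset)_+\Big],\qquad \beta=\|\zeta\|_1.$$
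We claim that
$$\mathrm{TV}(\mathcal M_A,M_\emptyset)\le\delta+2\beta. \tag{12}$$
We may assume $\beta\le1/2$. By the definition of $\zeta$, for all $|S|\le2\kappa$,
$$M_\emptyset-\zeta\le g_{A,S}\le e^{2u|S|}(M_\emptyset+\zeta). \tag{13}$$
Thus $|\mu_A-M_\emptyset|\le\zeta$ entrywise, which implies $\mathrm{TV}(p_A,M_\emptyset)\le\beta$.

Let $A'$ agree with $A$ after deletion of a set $S_0$ with $|S_0|\le\kappa/4$. For $|S|=\kappa$ we have $g_{A',S}\le g_{A,S\cup S_0}$, and also $g_{A',S_0}=g_{A,S_0}$. By (13),
$$\|b_{A'}\|_1\le e^{-4u\kappa}(1+\beta),\qquad \|\mu_{A'}\|_1\ge e^{-2u\kappa}(1-\beta).$$
The ratio is at most $3e^{-\varepsilon\kappa/16}\le\delta/2$, so every such $A'$ is safe. Hence $t(A)>\kappa/4$, and the test fails with probability at most $e^{-\varepsilon\kappa/16}\le\delta$. This proves (12).

**Stability under (A0).** Fix $S$ with $1\le s=|S|\le2\kappa$. We show that each of the two terms of $\zeta$ indexed by $S$ has expected mass at most $2e^{-3sL}$. This gives $\mathbb E\beta\le4\sum_{s\ge1}n^se^{-3sL}\le4n^{-2}$, which completes the proof by (12).

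The measure $M_\emptyset$ is the average over $S_1\subseteq S$ of
$$M^{S_1}=2^{-(n-s)}\sum_{X\subseteq[n]\setminus S}\mathcal A_{A[X\cup S_1]}.$$
By convexity it suffices to compare $M^{S_1}$ with $M_S$ for a fixed $S_1$. We do so by exchanging the nodes of $S_1$ for other nodes from the same cells. The use of sampling to hide an individual among similar ones goes back to Chaudhuri and Mishra (2006) and Gehrke et al. (2012).

Let $I_a$ be the cells, $N_a=|I_a\setminus S|$, $r_a=|I_a\cap S_1|$ and $\sigma=u/14$. For $C_0$ large enough,
$$s\le\sigma N_a/2,\qquad 2s\exp(-\sigma^2N_a/2)\le e^{-3sL}\qquad\text{for all }a. \tag{14}$$
Write $x_a=|X\cap I_a|$. Let $\Omega$ be the set of pairs $X\subseteq Y\subseteq[n]\setminus S$ such that $|(Y\setminus X)\cap I_a|=r_a$ for all $a$, and $|x_a-N_a/2|\le\sigma N_a$ whenever $r_a>0$. Define two weights on $\Omega$:
$$\pi(X,Y)=2^{-(n-s)}\prod_a\binom{N_a-x_a}{r_a}^{-1},\qquad \pi'(X,Y)=2^{-(n-s)}\prod_a\binom{x_a+r_a}{r_a}^{-1}.$$

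The $X$-marginal of $\pi$ is the uniform law on subsets of $[n]\setminus S$, restricted by the constraints on $x_a$. The $Y$-marginal of $\pi'$ is the same uniform law, restricted by the same constraints on $|Y\cap I_a|-r_a$. At most $s$ cells are constrained. By Hoeffding's inequality and (14), each restriction removes mass at most $e^{-3sL}$.

The ratio $\pi/\pi'$ is a product of at most $s$ fractions, each with numerator and denominator in $[(1-3\sigma)N_a/2,(1+3\sigma)N_a/2]$ for some $a$. Since $(1+3\sigma)/(1-3\sigma)\le e^{7\sigma}$, we get $e^{-us/2}\le\pi/\pi'\le e^{us/2}$. In particular, $M_S\ge e^{-us/2}\sum_\Omega\pi(X,Y)\mathcal A_{A[Y]}$. Therefore
$$\big\|(M^{S_1}-e^{us}M_S)_+\big\|_1\le e^{-3sL}+\sum_\Omega\pi(X,Y)\,\big\|(\mathcal A_{A[X\cup S_1]}-e^{us/2}\mathcal A_{A[Y]})_+\big\|_1. \tag{15}$$

Fix $(X,Y)\in\Omega$ and condition on $A[X]$. Identify $Y\setminus X$ with $S_1$ by a cell-preserving bijection, which is allowed because $\mathcal A$ is invariant. The remaining edges of $A[X\cup S_1]$ and of $A[Y]$ form two Bernoulli vectors. They involve disjoint sets of entries of $A$, so they are independent. By (A0), their means satisfy $\|p\|_1,\|p'\|_1\le sd$ and $\|p-p'\|_1\le2sD$.

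Apply Lemma 1 with $y=us/2$ and $t=12L/u$. Condition (7) gives $t\eta\le1/2$, $5t\eta^2d\le u/8$ and $2\eta D\le u/8$. Hence the last norm in (15) has expectation at most $e^{-tus/4}=e^{-3sL}$, as required. The bound for $(M_S-e^{us}M^{S_1})_+$ follows by exchanging the two graphs and the weights $\pi,\pi'$. ∎

### 7.2. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Since $\mathcal V$ is a union of orbits, $\min_{V\in o}F(V)$ is unchanged when the nodes of $A$ are permuted. One edge changes it by at most $h/\rho$. Hence (5) is invariant and $\eta$-edge-private.

For any symmetric $Z$ with entries in $[-1,1]$, the inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives
$$\mathbb E\exp\big(\langle A-\rho\Theta,Z\rangle/8\big)\le\exp(\rho\|Z\|^2/64).$$
By a union bound, with probability at least $1-e^{-x}$, for all $U,V\in\mathcal U$,
$$\langle A/\rho-\Theta,\psi_h(U-V)\rangle\le\tfrac18\|\psi_h(U-V)\|^2+\nu,\qquad \nu=\frac{8(2\log|\mathcal U|+x)}\rho.$$
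This event does not involve $\mathcal V$.

Let $V^*$ minimize $\|V-\Theta\|$ over $\mathcal V$, and put $\alpha=2\|V^*-\Theta\|^2+\nu$. For $U\in\mathcal V$ and $Z=\psi_h(U-V^*)$,
$$\Psi(U,V^*)=\langle A/\rho-\Theta,Z\rangle+\langle\Theta-V^*,Z\rangle-\tfrac12H_h(U-V^*)\le\alpha-\tfrac14H_h(U-V^*).$$
Here we used $\langle\Theta-V^*,Z\rangle\le2\|\Theta-V^*\|^2+\|Z\|^2/8$. Thus $F(V^*)\le\alpha$. Since $\Psi$ is antisymmetric, also
$$F(U)\ge\Psi(V^*,U)\ge\tfrac14H_h(U-V^*)-\alpha.$$

Given $A$ and $\mathcal V$, formula (5) shows that, with probability at least $1-e^{-x}$, the selected orbit contains $\widehat V$ with
$$F(\widehat V)\le\alpha+\alpha',\qquad \alpha'=\frac{2h(\log\mathrm{orb}(\mathcal V)+x)}{\rho\eta}.$$
Then $H_h(\widehat V-V^*)\le8\alpha+4\alpha'$. Consequently $H_h(\widehat V-\Theta)\le16\alpha+8\alpha'+2\|V^*-\Theta\|^2$, which is (8). ∎

**Proof of Theorem 3.** Each family depends on $A$ only through earlier outputs. Invariance and privacy therefore follow from Theorem 2 by composition.

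The error bound is trivial if $\gamma>1$, so let $\gamma\le1$. Then $\gamma h_{j+1}\le h_j^2$ for all $j$. Also $\gamma\ge n^{-2}$, so $h_J=1$. With probability at least $1-2(J+1)e^{-2L}\ge1-C/n$, inequality (8) holds with $x=2L$ at every stage. Its last term at stage $j$ equals
$$16h_j\gamma m^2\,\big(\log\mathrm{orb}(\mathcal V_j)/L+2\big). \tag{16}$$

We show by induction that $o_j$ contains a matrix $V_j$ with $H_{h_j}(V_j-\Theta)\le e_j$.

For $j=0$, rounding $\Theta$ to the grid shows that the minimum in (8) is at most $1$. By (3), $h_0\le2\gamma$ and $km\le n$, the term (16) is at most $128\gamma^2n^2$. The right side of (8) is thus at most $e_0$.

Suppose the claim holds for $j$. By Lemma 2, the minimum in (8) over $\mathcal V_{j+1}$ is at most $e_j+1$. By (6), the term (16) at stage $j+1$ is at most
$$16h_{j+1}\gamma m^2(5k+3\ell_j)\le\frac{80\gamma n^2}k+48e_j\frac{\gamma h_{j+1}}{h_j^2}\le\frac{80\gamma n^2}k+48e_j.$$
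The right side of (8) is therefore at most $82e_j+e_0\le e_{j+1}$.

Finally, $\|V_J-\Theta\|^2\le83^Je_0\le CL^7e_0$, because $\log_283<7$. The result follows from (3). ∎

### 7.3. Proof of Theorem 4

Take equality in (7) with $D=0$. On a graph with $n'\ge n/4$ nodes, let $\mathcal A$ be $\mathrm{Select}(\mathcal U,1,\eta)$ for (9), and the iterated procedure with $m=\omega n'/(2k)$ for (10). In both cases $n'$ replaces $n$. On smaller graphs, let $\mathcal A$ return a fixed output.

An orbit is converted into a graphon by placing one of its matrices on the regular $n'\times n'$ grid. Any other output is converted into the zero graphon. The estimator is the converted output of $\mathcal M$, and it is private by Theorem 1.

By the Chernoff bound, with probability at least $1-C/n$ every block contains at least $N_0$ nodes. On this event (A0) holds given the $\xi_i$. The loss is at most $1$, so by Theorem 1 the risk exceeds that of $\mathcal A$ applied to $A[T]$, with $T$ a uniform random subset of $[n]$, by at most $C/n$.

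Given $|T|=n'$, the graph $A[T]$ follows (1) with $n'$ nodes. With probability at least $1-C/n$, we have $n'\ge n/4$ and every block contains at least $m$ nodes of $T$.

Let $p$ be the vector of interval lengths of $W$, and let $\widehat p$ be the vector of block frequencies in $T$. Matching the intervals of the same block shows that the graphon of the matrix $\Theta$ on $T$ is within squared distance $\|\widehat p-p\|_1$ of $W$. Hence, for any $\widehat V$ in the returned orbit,
$$\delta_2^2(\widehat W,W)\le\frac{4\|\widehat V-\Theta\|^2+2n'}{n'^2}+2\|\widehat p-p\|_1.$$
Given $n'$, we have $\mathbb E\|\widehat p-p\|_1\le\sqrt{k/n'}$. Now (9) follows from (3) and Theorem 2 with $h=1$ and $x=L$.

For (10), apply Theorem 3. Since $1/\eta\le CL\sqrt d/\varepsilon$ and $J+1\le C\sqrt L$, we have $\gamma\le C\omega^{-2}L^{5/2}\Gamma$. The assumption $\omega n/k\ge2N_0$ implies $k/n\le\varepsilon^2$, so $\Gamma/k\le\sqrt{k/n}$. Finally, $k^2/(nd)\le\Gamma/\sqrt d\le\Gamma^2+1/d$. ∎

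### 7.4. Proofs of Theorem 5 and Corollaries 1 and 2

**Proof of Theorem 5.** We bound the three terms separately. Put $q=\lfloor k/2\rfloor$, and let $q_0$, $B^\theta$ and $W_{\theta,p}$ be as in Lemma 3.

**The privacy error.** If $q<q_0$, then $\Gamma\le C/\sqrt n$, and this term is dominated by the sampling error treated below. Let $q\ge q_0$. We use the score attack of Cai et al. (2023), which descends from the fingerprinting method of Bun et al. (2014).

Fix $w\in[\omega,1]$. Give each light block length $w/(2q)$ and each heavy block length $(1-w/2)/q$. Then all $W_{\theta,p}$ belong to $\mathcal W(k,\omega)$.

Given a private $\widehat W$, let $\widehat\theta$ be a measurable minimizer of $\delta_2(\widehat W,W_{\theta,p})$ over the cube $[-1/12,1/12]^{q\times q}$. It is also private. By the triangle inequality and Lemma 3(i), the maximal risk of $\widehat W$ is at least $cwr^2$, where
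$$r^2=q^{-2}\sup_\theta\mathbb E_\theta\|\widehat\theta-\theta\|_F^2.$$

Let $z_i$ be the block of node $i$ and $n_a$ the number of nodes in block $a$. For light $a$ and heavy $b$, put
$$(G_i)_{ab}=\mathbb I(z_i=a)\sum_{j:\,z_j=b}\frac{A_{ij}-\rho B^\theta_{ab}}{B^\theta_{ab}(1-\rho B^\theta_{ab})}.$$
Given $z$, the summands are independent and centered, with variances at most $6\rho$. The sum $\sum_iG_i$ is the gradient in $\theta$ of the log-likelihood of $(z,A)$. Hence
$$\operatorname{div}_\theta\mathbb E_\theta\widehat\theta=\sum_i\mathbb E X_i,\qquad X_i=\sum_{a,b}(\widehat\theta-\theta)_{ab}(G_i)_{ab}.$$

Redraw the edges at node $i$ independently given $z$, and let $\widehat\theta'$ be the output on this neighboring graph. Define $X_i'$ as $X_i$, with $\widehat\theta'$ in place of $\widehat\theta$ and with the original $G_i$. Given $z$, the variables $\widehat\theta'$ and $G_i$ are independent, so $\mathbb EX_i'=0$.

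Both $|X_i|$ and $|X_i'|$ are at most $\|G_i\|_1$. Condition on $z$ and both graphs, and integrate the privacy inequality over the tails of the positive and negative parts. This gives
$$\mathbb EX_i\le(e^\varepsilon-1)\,\mathbb E|X_i'|+2\delta\,\mathbb E\|G_i\|_1\le2\varepsilon\,\mathbb E|X_i'|+2\delta\sqrt{6qd}.$$

Let $n^*=\max_bn_b$. For a light node $i$, the second moment of $X_i'$ given $(z,\widehat\theta')$ is at most $6\rho n^*\sum_b(\widehat\theta'-\theta)_{z_ib}^2$. For a heavy node, $X_i'=0$. The pair $(z,\widehat\theta')$ has the law of $(z,\widehat\theta)$, so the Cauchy–Schwarz inequality yields
$$\sum_i\mathbb E|X_i'|\le\Big(6\rho\,\mathbb E\Big[n^*\sum_{a\le q}n_a^2\Big]\Big)^{1/2}qr\le Cwn\sqrt d\,r.$$
In the last step we used that all $\mathbb En_a\ge L$, so that $n_a\le C\,\mathbb En_a$ for all $a$ with probability at least $1-n^{-3}$.

Since $\delta\le n^{-3/2}$ and $q\ge8$, we have $2\delta n\sqrt{6qd}\le q^2/4$. Thus, for every $\theta$,
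$$\operatorname{div}_\theta\mathbb E_\theta\widehat\theta\le C\varepsilon wn\sqrt d\,r+q^2/4. \tag{17}$$

Now let the coordinates of $\theta$ be independent, with a fixed $C^1$ density that vanishes at $\pm1/12$ and has finite Fisher information $I_0$. Denote the joint density by $\lambda$. Integration by parts gives
$$\int\lambda\operatorname{div}_\theta\mathbb E_\theta\widehat\theta=q^2-\int(\mathbb E_\theta\widehat\theta-\theta)\cdot\nabla\lambda\ge q^2(1-\sqrt{I_0}\,r).$$
Comparison with (17) shows that $r\ge c\min(1,\Gamma/w)$. The risk is therefore at least $c\min(w,\Gamma^2/w)$. Taking $w$ to be the point of $[\omega,1]$ nearest to $\Gamma$ gives $c\min(1,\Gamma,\Gamma^2/\omega)$.

**The sampling error.** For $q\ge q_0$, consider $W_{0,p}$ with
$$p_a=\frac{1+v_a\alpha}{2q},\qquad p_{q+a}=\frac{1-v_a\alpha}{2q},\qquad v\in\{-1,1\}^q,\quad \alpha=c\sqrt{q/n}.$$
These graphons lie in $\mathcal W(k,\omega)$. The graph is a randomized function of $n$ independent labels drawn from $p$. Changing one sign $v_a$ changes the joint law of the labels by at most $Cn\alpha^2/q\le1/2$ in Kullback divergence. By Assouad's lemma (Tsybakov (2009), Theorem 2.12), every estimator of $p$ has maximal $\ell_1$ risk at least $c\alpha$. Projecting $\widehat W$ onto this finite family and using Lemma 3(ii), we obtain $R(k,\omega)\ge c\sqrt{k/n}$.

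For $q<q_0$, use the indicators of $[0,p]^2$ with $p=1/2$ and $p=1/2+c/\sqrt n$. Their squared distance is at least the difference of their integrals. The two label laws have Kullback divergence at most $1/2$. Le Cam's two-point method gives $R(k,\omega)\ge c/\sqrt n$.

**The clustering error.** Let $W_0=1/2$ and $W_1(x,y)=1/2+v(x)v(y)/(4\sqrt d)$, where $v=\pm1$ on the two halves of $[0,1]$. Then $\delta_2^2(W_0,W_1)=1/(16d)$. With independent random signs $v_i$ and some $0<\lambda\le1/(4n)$, the $\chi^2$ divergence between the two graph laws satisfies
$$1+\chi^2=\mathbb E\prod_{i<j}(1+\lambda v_iv_j)\le\mathbb E\exp\Big(\frac\lambda2\Big(\sum_iv_i\Big)^2\Big)\le(1-\lambda n)^{-1/2}\le\sqrt{4/3}.$$
The two-point method gives $R(k,\omega)\ge c/d$. ∎

**Proof of Corollary 1.** If $\omega n/k\ge2N_0$, the upper bound follows from (10) and $R(k,\omega)\le1$. Otherwise $k\ge c\omega n\varepsilon^3/(bL^2)$. Then $\Gamma\ge c\omega^2n^{1/22}/(b^2L^4)\ge1$ for large $n$, so $\Phi=1$ and the bound is trivial.

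If $\omega n/k\ge L$, the lower bound is Theorem 5. Otherwise apply that theorem to the subclass $\mathcal W(k',\omega)$ with $k'=\lfloor\omega n/L\rfloor$, for which $\Gamma\ge1$ when $n$ is large. ∎

**Proof of Corollary 2.** The upper bound follows from (9). If $\omega\le\Gamma$, the inner minimum in Theorem 5 equals $\Gamma$. Otherwise $\Gamma<\omega\le\sqrt{k/n}$, and the sampling term dominates $\Gamma$. ∎

### 7.5. Proofs of supplementary statements

The first lemma is a variance-sensitive form of the link between privacy and perfect generalization (Cummings et al. (2016), Ghazi et al. (2023)).

**Lemma 1.** *Let $Q_x$, $x\in\{0,1\}^N$, be distributions on a finite set such that $Q_x\le e^\eta Q_{x'}$ whenever $x$ and $x'$ differ in one coordinate. Let $a,a'$ be independent vectors with independent Bernoulli coordinates and means $p,p'$, where $\|p\|_1,\|p'\|_1\le v$. Then, for $1\le t\le1/(2\eta)$ and any real $y$,*
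$$\mathbb E\|(Q_a-e^yQ_{a'})_+\|_1\le\exp\big(-ty+5t^2\eta^2v+t\eta\|p-p'\|_1\big).$$

**Proof.** All $Q_x$ have the same support. For $o$ in this support, the function $f_o(x)=\log Q_x(o)$ is $\eta$-Lipschitz in Hamming distance.

The Doob martingale of $f_o(a)$ has increments $c_e(a_e-p_e)$ with predictable $|c_e|\le\eta$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get, whenever $|\lambda|\eta\le1$,
$$\mathbb Ee^{\lambda f_o(a)}\le\exp\big(\lambda\,\mathbb Ef_o(a)+\lambda^2\eta^2v\big).$$
The same holds for $a'$. Coupling the coordinates shows that $|\mathbb Ef_o(a)-\mathbb Ef_o(a')|\le\eta\|p-p'\|_1$.

For positive numbers $x,x'$ we have $(x-e^yx')_+\le e^{-ty}x^{1+t}x'^{-t}$. By independence, the expectation in the lemma is thus at most
$$e^{-ty}\sum_o\mathbb Ee^{(1+t)f_o(a)}\,\mathbb Ee^{-tf_o(a')}\le e^{-ty+5t^2\eta^2v+t\eta\|p-p'\|_1}\sum_oe^{\mathbb Ef_o(a)}.$$
By Jensen's inequality, the last sum is at most $\sum_o\mathbb EQ_a(o)=1$. ∎

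**Lemma 2.** *Let $\Theta$ be as in Theorem 3, and let $V\in\mathcal U$ satisfy $H_h(V-\Theta)\le e$. Then $\mathcal V(V,\lfloor e/(mh)^2\rfloor)$ contains a matrix $U$ with $\|U-\Theta\|^2\le e+1$.*

**Proof.** Write $\Theta=B^*_z$, with class sizes $n_a$. Choose $i_a$ uniformly in class $a$, independently for different classes, and arbitrarily if the class is empty. Then
$$\mathbb E\sum_{a<b}n_an_b\,\phi_h(V_{i_ai_b}-B^*_{ab})\le H_h(V-\Theta)\le e.$$
Fix a choice for which the sum is at most $e$. At most $e/(mh)^2$ pairs $a<b$ of nonempty classes satisfy $|V_{i_ai_b}-B^*_{ab}|>h$.

On these pairs and on the diagonal, let $B$ be a rounding of $B^*$ to the grid. Elsewhere let $B_{ab}=V_{i_ai_b}$. For $U=B_z$, the rounded entries contribute at most $1$ to $\|U-\Theta\|^2$. The others contribute at most $e$, because $\phi_h(x)=x^2$ for $|x|\le h$. ∎

For the last lemma, call the indices $1,\dots,q$ *light* and the indices $q+1,\dots,2q$ *heavy*. Let $B^0\in\{1/3,2/3\}^{2q\times2q}$ be symmetric, and let $\theta\in[-1/12,1/12]^{q\times q}$ be indexed by light $a$ and heavy $b$. Define $B^\theta$ by adding $\theta_{ab}$ to the entries $(a,b)$ and $(b,a)$ of $B^0$. Let $W_{\theta,p}$ be the step graphon with matrix $B^\theta$ and interval lengths $p$.

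**Lemma 3.** *There is an absolute constant $q_0\ge8$ such that, for every $q\ge q_0$, some $B^0$ has the following properties.*

*(i) If $p_a\ge w/(2q)$ for all $a$ and $p_a\ge1/(2q)$ for heavy $a$, then $\delta_2^2(W_{\theta,p},W_{\theta',p})\ge cwq^{-2}\|\theta-\theta'\|_F^2$.*

*(ii) If all entries of $p$ and $p'$ lie in $[1/(4q),1/q]$, then $\delta_2^2(W_{0,p},W_{0,p'})\ge c\|p-p'\|_1$.*

**Proof.** Let $\mathcal P$ be the set of pairs $\{a,b\}$, $a\ne b$, that contain a heavy index. We first find $B^0$ such that every map $\varphi:[2q]\to[2q]$ moving exactly $t$ indices satisfies
$$\#\big\{\{a,b\}\in\mathcal P:\ B^0_{ab}\ne B^0_{\varphi(a)\varphi(b)}\big\}\ge tq/32. \tag{18}$$

Draw the entries on and above the diagonal independently and uniformly, and fix $\varphi$ with $t\ge1$. At least $t(q-2)/2$ pairs consist of a moved index $a$ and a heavy index $b\notin\{a,\varphi(a)\}$. None of them is fixed by $\varphi$. The graph of a map without fixed points is 3-colorable. Hence some set $\mathcal E$ of at least $t(q-2)/6\ge tq/8$ such pairs is disjoint from its image.

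Given the entries outside $\mathcal E$, the disagreements on $\mathcal E$ are independent fair coins. By Hoeffding's inequality, (18) fails with probability at most $e^{-tq/64}$. At most $(2q)^{2t}$ maps move $t$ indices, and $\sum_{t\ge1}(2q)^{2t}e^{-tq/64}<1$ for large $q$. This proves that $B^0$ exists.

Now put
$$\Sigma(\varphi)=\sum_{\{a,b\}\in\mathcal P}\big(B^\theta_{ab}-B^{\theta'}_{\varphi(a)\varphi(b)}\big)^2.$$
Each pair counted in (18) contributes at least $1/36$. At most $tq$ light–heavy pairs contain a moved index, and $|\theta_{ab}-\theta'_{ab}|\le1/6$. Therefore
$$\Sigma(\varphi)\ge\frac{tq}{32\cdot36},\qquad \Sigma(\varphi)\ge\|\theta-\theta'\|_F^2-\frac{tq}{36}. \tag{19}$$
Together these give $33\,\Sigma(\varphi)\ge\|\theta-\theta'\|_F^2$.

A measure-preserving bijection aligning $W_{\theta,p}$ with $W_{\theta',p'}$ induces a coupling $Q$ of $p$ and $p'$. Draw the values $\varphi(a)$ independently, with $\mathbb P(\varphi(a)=a')=Q_{aa'}/p_a$. The squared $L_2$ error of the alignment is
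$$\sum_{a,a',b,b'}Q_{aa'}Q_{bb'}\big(B^\theta_{ab}-B^{\theta'}_{a'b'}\big)^2\ge\Big(\min_{\{a,b\}\in\mathcal P}p_ap_b\Big)\,\mathbb E\,\Sigma(\varphi).$$
This proves (i). For (ii), use the first bound in (19) and
$$\mathbb Et=\sum_a\frac{p_a-Q_{aa}}{p_a}\ge\frac q2\,\|p-p'\|_1.\qquad∎$$
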